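# A short proof of the Etingof–Oblomkov formula for the Hochschild homology of wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof and Oblomkov computed the Hochschild homology of $\mathbb C[S_n]\ltimes A^{\otimes n}$ for every associative algebra $A$. We prove their formula using one explicit chain map, an average of $r$ obvious maps between two free resolutions of $A$. The proof uses only the comparison theorem for projective resolutions, the Künneth formula for complexes of vector spaces, and Maschke's theorem. It also applies to small dg categories.

## 1. The theorem and its earlier proofs

Fix $n\ge1$ and a field $k$ in which $n!\ne0$, for example $k=\mathbb C$. Permutations of graded tensor factors always carry the Koszul sign, and $S^mV=(V^{\otimes m})_{S_m}$ is the graded symmetric power. For a partition $\lambda$, let $m_r(\lambda)$ be the number of parts equal to $r$.

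**Theorem.** *For every unital associative $k$-algebra $A$ there is an isomorphism of graded vector spaces, natural in $A$,*

$$
HH_*\big(k[S_n]\ltimes A^{\otimes n}\big)\;\cong\;\bigoplus_{\lambda\vdash n}\ \bigotimes_{r\ge1}S^{m_r(\lambda)}HH_*(A).
$$

For $k=\mathbb C$ this is the main theorem of Etingof and Oblomkov [EO, Theorem 3.1], on which their applications to orbifold cohomology and Cherednik algebras rest. Belmans, Fu and Krug [BFK] conjectured the analogue for smooth proper dg categories. Nordström [N2] and, independently, Anno, Baranovsky and Logvinenko [ABL] proved it for all small dg categories in characteristic zero.

These proofs combine four results. In (c) and (d), $\sigma$ is an $r$-cycle.

- **(a)** The Hochschild homology of a crossed product decomposes over conjugacy classes [AFLS, N1].
- **(b)** Twisted Hochschild homology has a Künneth isomorphism compatible with permuting the factors.
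- **(c)** $HH_*(A^{\otimes r},A^{\otimes r}\sigma)\cong HH_*(A)$.
- **(d)** $\sigma$ acts trivially on this space.

The main work lies in (c) and (d). In [EO], (c) is proved with an acyclic resolution and repeated use of Shapiro's lemma. In [N2], it is proved by turning the bar resolution of $A^{\otimes r}$ into a resolution of $A$ through iterated tensor products. Both papers prove (d) separately, by an explicit homotopy on Hochschild chains. The paper [ABL] constructs explicit homotopy equivalences of Hochschild complexes and uses the Eilenberg–Zilber theorem. An argument of Hesselholt, recorded in [EO], deduces (c) and (d) from two topological theorems: invariance of geometric realization under edgewise subdivision, and the circle action on the realization of a cyclic object [BHM, §1].

**What is new.** Our contribution is the proof. The map (1) below is a homotopy equivalence because it lifts the identity of $A$, and modulo commutators it is visibly invariant under rotation. This one observation replaces both (c) and (d). Because the invariance holds exactly on chains, these maps assemble into a single explicit quasi-isomorphism that gives the theorem.

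None of (a)–(d) is assumed. There is no homotopy formula to verify, and no use of Shapiro's lemma, shuffle maps or topology. The complete proof is in §§2–3.

**Borrowed ideas.** Step 1 below is the standard reasoning behind (a). Rewriting a permutation-twisted trace as a cyclic tensor product, as in Step 2, is familiar in the theory of traces; see for example [CLMPZ]. Recognizing the twisted complex as coming from a second resolution of $A$ is also the idea of Nordström's proof of (c). Formula (1) is modelled on the cyclic derivative of Rota, Sagan and Stein [RSS].

## 2. The averaging map

For an algebra $R$ and an $R$-bimodule $M$, write $M_\natural=M/[R,M]$. Then $HH_*(R)=H_*(F_\natural)$ for any projective bimodule resolution $F\to R$. We use three textbook facts.

- **(F1)** A chain map between projective resolutions of a module that lifts the identity is a homotopy equivalence [W, Theorem 2.2.6].
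- **(F2)** For complexes of vector spaces, $[u]\otimes[v]\mapsto[u\otimes v]$ is an isomorphism $H_*(U)\otimes H_*(V)\to H_*(U\otimes V)$ [W, Theorem 3.6.3].
- **(F3)** If the order of a finite group is invertible in $k$, its functors of invariants and coinvariants are exact (Maschke).

Let $\varepsilon:P\to A$ be the bar resolution. Its terms $P_q=A\otimes A^{\otimes q}\otimes A$ are free bimodules. The usual contraction $x\mapsto1\otimes x$ shows that $\varepsilon$ is a homotopy equivalence of complexes of right $A$-modules. Put $C=P_\natural$, so that $H_*(C)=HH_*(A)$. Write $\bar p=\varepsilon(p)$, which is zero if $p$ has positive degree.

For $1\le r\le n$, let $T_r=P\otimes_A\cdots\otimes_AP$, with $r$ factors. Define $\partial_r:T_r\to P$ by

$$
\partial_r(p_1\otimes\cdots\otimes p_r)=\frac1r\sum_{j=1}^r\bar p_1\cdots\bar p_{j-1}\;p_j\;\bar p_{j+1}\cdots\bar p_r. \tag{1}
$$

**Lemma.** *The map $\partial_r$ induces a homotopy equivalence $(T_r)_\natural\to C$. Its value on $p_1\otimes\cdots\otimes p_r$ is unchanged by cyclic permutation of the factors.*

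*Proof.* The terms of $T_r$ are free bimodules, because

$$
(A\otimes V\otimes A)\otimes_A(A\otimes W\otimes A)=A\otimes(V\otimes A\otimes W)\otimes A .
$$

Put $T_0=A$. Since $\varepsilon$ is a homotopy equivalence of right modules, each map $\varepsilon\otimes1:T_s\to T_{s-1}$ is a quasi-isomorphism. Hence $T_r$ is a free resolution of $A$, with augmentation $p_1\otimes\cdots\otimes p_r\mapsto\bar p_1\cdots\bar p_r$.

The $j$-th term of the sum in (1) is $\varepsilon^{\otimes(j-1)}\otimes1\otimes\varepsilon^{\otimes(r-j)}$, a chain map of bimodules lifting the identity of $A$. The average $\partial_r$ is therefore such a map too. By (F1) it is a homotopy equivalence, and it remains one after applying the additive functor $(-)_\natural$.

Modulo commutators, (1) equals

$$
\frac1r\sum_{j\in\mathbb Z/r}p_j\,\bar p_{j+1}\cdots\bar p_{j+r-1},
$$

which is cyclically invariant. No Koszul sign arises, since the expression vanishes if two of the $p_j$ have positive degree. ∎

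## 3. Proof of the theorem

Let $\rho\in S_n$ act on $n$-th tensor powers by moving the factor in position $i$ to position $\rho(i)$. Put $B=A^{\otimes n}$. The crossed product is $D=\bigoplus_{\sigma\in S_n}B\sigma$, with $\sigma b=\sigma(b)\sigma$.

**Step 1: a projective resolution of $D$.** Consider the complex of $D$-bimodules

$$
Q=\bigoplus_{\sigma\in S_n}P^{\otimes n}\sigma,\qquad
(b\rho)(x\sigma)=\big(b\,\rho(x)\big)\rho\sigma,\qquad
(x\sigma)(b\rho)=\big(x\,\sigma(b)\big)\sigma\rho .
$$

The complex $P^{\otimes n}$ consists of free $B$-bimodules and resolves $B$ by (F2). Hence $Q$ resolves $D$.

Let $N$ be a $D$-bimodule. A $B$-bimodule map $f:(P^{\otimes n})_q\to N$ extends to a $D$-bimodule map $Q_q\to N$ exactly when $f(\rho(x))=\rho f(x)\rho^{-1}$ for all $\rho$ and $x$. The unique extension is $x\sigma\mapsto f(x)\sigma$. Thus

$$
\operatorname{Hom}_{D\text{-}D}(Q_q,N)=\operatorname{Hom}_{B\text{-}B}\big((P^{\otimes n})_q,N\big)^{S_n}. \tag{2}
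$$

The right side is exact in $N$, by freeness and (F3). So each $Q_q$ is projective, and $HH_*(D)=H_*(Q_\natural)$.

**Step 2: its commutator quotient.** For $a\in A$, let $a_{(i)}\in B$ have $a$ in position $i$ and $1$ elsewhere. These elements and the permutations generate $D$. Since $[uv,m]=[u,vm]+[v,mu]$, commutators with these generators span $[D,Q]$.

Dividing by commutators with permutations means taking coinvariants for conjugation. Therefore

$$
Q_\natural=\Big(\bigoplus_{\sigma\in S_n}X_\sigma\Big)_{S_n},
\qquad
X_\sigma=P^{\otimes n}\big/\operatorname{span}\{\,a_{(i)}x-x\,a_{(\sigma(i))}\,\}, \tag{3}
$$

where $\rho$ sends $x\in X_\sigma$ to $\rho(x)\in X_{\rho\sigma\rho^{-1}}$.

Let $\operatorname{cyc}(\sigma)$ be the set of cycles of $\sigma$, including fixed points. List each cycle as $i_1,\dots,i_r$ with $\sigma(i_{j+1})=i_j$ for $j\in\mathbb Z/r$. The relations in (3) identify right multiplication by $a$ in position $i_j$ with left multiplication by $a$ in position $i_{j+1}$. For $j<r$ these are the relations defining $T_r$, and for $j=r$ they pass from $T_r$ to $(T_r)_\natural$. Grouping the tensor factors by cycles thus gives

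$$
X_\sigma\cong\bigotimes_{c\in\operatorname{cyc}(\sigma)}(T_{|c|})_\natural .
$$

**Step 3: apply the averaging map to each cycle.** By the Lemma, the tensor product of the maps $\partial_{|c|}$ is a homotopy equivalence

$$
\Phi_\sigma:X_\sigma\longrightarrow C^{\otimes\operatorname{cyc}(\sigma)},
$$

and it does not depend on where the list of each cycle starts. Here the target is a tensor product indexed by a set, with different orderings identified by the Koszul rule.

So $\Phi_\sigma$ depends only on which factors lie on each cycle and on their cyclic order. A permutation $\rho$ merely renames the positions, carrying each cycle $c$ of $\sigma$, with its factors, to the cycle $\rho(c)$ of $\rho\sigma\rho^{-1}$. Hence $\bigoplus_\sigma\Phi_\sigma$ is $S_n$-equivariant, where $\rho$ acts on the target by moving the factor indexed by $c$ to the place indexed by $\rho(c)$. By (3) and (F3) we obtain a quasi-isomorphism

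$$
\Phi:\ Q_\natural\longrightarrow\Big(\bigoplus_{\sigma\in S_n}C^{\otimes\operatorname{cyc}(\sigma)}\Big)_{S_n}
=\bigoplus_{\lambda\vdash n}\ \bigotimes_{r\ge1}S^{m_r(\lambda)}C. \tag{4}
$$

The equality holds because conjugacy classes correspond to cycle types $\lambda$, and the centralizer of $\sigma$ acts on $\operatorname{cyc}(\sigma)$ through the full group $\prod_rS_{m_r(\lambda)}$ of length-preserving permutations.

By (F2) and (F3), homology commutes with the tensor products and symmetric powers in (4). Taking homology gives the stated formula. Every construction above is natural in $A$. ∎

## 4. Extension to dg categories

This section is not needed for the theorem. It shows that the same proof gives the more general formula of [N2, ABL]. As in [ABL], the $n$-th symmetric power of a dg category $\mathcal A$ is modelled by the crossed product $\mathcal A^{\otimes n}\rtimes S_n$.

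**Proposition.** *For every small dg category $\mathcal A$ over $k$,*

$$
HH_*(\mathcal A^{\otimes n}\rtimes S_n)\cong\bigoplus_{\lambda\vdash n}\ \bigotimes_{r\ge1}S^{m_r(\lambda)}HH_*(\mathcal A).
$$

*Proof.* Regard $\mathcal A$ as the dg algebra $A=\bigoplus_{x,y}\mathcal A(x,y)$ with idempotents $e_x=\mathrm{id}_x$. Bimodules are required to satisfy $M=\bigoplus e_xMe_y$, and commutators are graded. Then $B$ and $D$ are the dg algebras of $\mathcal A^{\otimes n}$ and $\mathcal A^{\otimes n}\rtimes S_n$.

A dg bimodule $F$ is *h-projective* if $\operatorname{Hom}(F,-)$ preserves acyclicity. We use the following standard facts about such bimodules (see [K]).

- Hochschild homology is $H_*(F_\natural)$ for any h-projective resolution $F$ of the diagonal bimodule.
- A quasi-isomorphism between h-projective bimodules is a homotopy equivalence. This replaces (F1).
- A bimodule is h-projective if it has an exhaustive filtration $0=F_{-1}\subset F_0\subset\cdots$ whose quotients are direct sums of bimodules $Ae_x\otimes V\otimes e_yA$, with $V$ a complex of vector spaces.

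Let $P$ be the bar resolution of $\mathcal A$. Its augmentation is again a homotopy equivalence of right modules. Three points in §§2–3 need attention.

*Projectivity.* The filtration by total bar length shows that $P$ and $T_r$ are h-projective $A$-bimodules and that $P^{\otimes n}$ is an h-projective $B$-bimodule. Equation (2) becomes an equality of Hom complexes, so $Q$ is h-projective by (F3).

*Signs.* For $r\ge2$, each term of the sum in (1) is a product $uv$, with $u$ equal to $p_1$ or $\bar p_1$. Moving $p_1$ to the end, with its Koszul sign, replaces this term by $(-1)^{|u||v|}vu$. The difference is a graded commutator, so the Lemma still holds.

*Units.* If there are infinitely many objects, read $1$ as the formal sum $\sum_xe_x$. Then $a_{(i)}$ and $\sigma$ are formal sums of elements of $D$, only finitely many of which act nontrivially on a given element of a bimodule. So they act on every $D$-bimodule, and their commutators with $Q$ lie in $[D,Q]$. Every element of $D$ is a linear combination of their products. Hence (2) and (3) remain valid.

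The rest of the proof is unchanged. ∎
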